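\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\PT}{\textsf{Pool-and-Test}}
\newcommand{\RE}{\textsf{Rough-Estimate}}
\newcommand{\SH}{\textsf{Exact-Sample}}
\newcommand{\alg}[1]{\begin{center}\fbox{\begin{minipage}{0.94\textwidth}#1\end{minipage}}\end{center}}

\title{Pooling Stars: Tight Decomposition Bounds for\\ Counting and Sampling Motifs in Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
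We study how to sample and approximately count the copies of a fixed motif $H$ in an $m$-edge graph using degree, neighbor, pair and uniform edge queries. Decompose $H$ into odd cycles and stars, and let $1/\alpha$ be the probability that independent uniform copies of the components form a copy of $H$. Biswas, Eden and Rubinfeld gave an algorithm whose complexity is, up to logarithmic factors, $\alpha$ times the sampling cost of the most expensive component. They asked whether this is optimal when that component is a star.

We show that it is not. If the graph has $s_p$ stars with $p$ petals, we replace their term $\alpha\cdot m/s_p^{1/p}$ by $\alpha+\alpha^{1/p}\cdot m/s_p^{1/p}$, which can be a nearly quadratic saving. Given $m$, our sampler is exactly uniform, never fails, and has no logarithmic overhead.

We prove that the new bound is optimal up to a constant factor for every decomposition with at least two components, whichever component is the most expensive, over two explicit ranges of the component counts. We also show that the bound is not optimal for all counts, and that our threshold on the star counts is sharp.
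\end{abstract}

\section{Introduction}

Counting the occurrences of a small motif $H$ in a graph $G$, and drawing a random occurrence, are basic tasks in the analysis of large networks. We consider algorithms for these tasks that read only a small part of $G$. They work in the \emph{augmented query model} of~\cite{ABGPRY}, which provides degree, neighbor and pair queries together with uniform edge samples. Throughout, $G$ has $n$ vertices, $m$ oriented edges and $h\ge1$ copies of $H$.

Assadi, Kapralov and Khanna~\cite{AKK} showed how to estimate $h$ in time $\tilde O(m^{\rho(H)}/h)$, where $\rho(H)$ is the fractional edge cover number of $H$. Fichtenberger, Gao and Peng~\cite{FGP} obtained the same bound for uniform sampling. Both algorithms begin by breaking $H$ into simple pieces.

\medskip\noindent\textbf{Decompositions and the decomposition cost.}
A \emph{decomposition} $D=\{C_1,\dots,C_r\}$ of $H$ is a set of vertex-disjoint subgraphs that cover $V(H)$, each of them an odd cycle $O_k$ or a star $S_p$ with $p\ge1$ petals. Its value is the sum of $k/2$ over its cycles and $p$ over its stars. It is \emph{optimal} if its value is $\rho(H)$, and an optimal decomposition always exists~\cite{AKK}. Let $c_i$, $o_k$ and $s_p$ be the numbers of copies of $C_i$, $O_k$ and $S_p$ in $G$. Define
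\[
\alpha=\frac{c_1\cdots c_r}{h}\ge1,\qquad
\cost(O_k,t)=\frac{m^{k/2}}{t},\qquad
\cost(S_p,t)=\min\Big\{\frac{mn^{p-1}}{t},\frac{m}{t^{1/p}}\Big\},
\]
and abbreviate $\cost(C_i)=\cost(C_i,c_i)$. Biswas, Eden and Rubinfeld~\cite{BER} improved $m^{\rho(H)}/h$ to the \emph{decomposition cost}
\begin{equation}\label{eq:dc}
\alpha\cdot\max_{i}\cost(C_i).
\end{equation}
Their sampler has an additional factor of $\log n\log\log n$, and its output is uniform except with probability $1/\mathrm{poly}(n)$. They gave a matching lower bound under several constraints on the counts, one of which is that the maximum in~\eqref{eq:dc} is attained by a cycle. They left open the case in which it is attained by a star, and suspected that a better algorithm exists there. They also asked which of their other constraints are needed.

\subsection{Our results}

We give such an algorithm, and we prove matching lower bounds that include the star-dominated case.

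\subsubsection{An algorithm for sampling and estimating arbitrary motifs}

\begin{notation}[Pooled cost]
The \emph{pooled cost} of $H$ in $G$ with respect to $D$ is
\[
\Phi=\max\Big\{\alpha,\ \max_{i}\cost(C_i,\,c_i/\alpha)\Big\}.
\]
\end{notation}

\begin{theorem}\label{thm:ub}
Let $D$ be any decomposition of a motif $H$. Given $n$, $m$ and query access to $G$, one can
\begin{enumerate}
\item return an exactly uniform copy of $H$ in expected time $O(\Phi)$;
\item for $\eps\in(0,1)$, return a number that lies in $(1\pm\eps)h$ with probability at least $2/3$, in expected time $O(\Phi/\eps^2)$.
\end{enumerate}
In both cases the expected number of queries is also $O(\min\{n+m,\,m\log m\})$.
\end{theorem}

The algorithms need no estimate of $h$ or of any $c_i$. As in~\cite{FGP}, we assume that $m$ is given.\footnote{The algorithm of~\cite{BER} starts by estimating $m$ using~\cite{GR}, at a cost that is not included in~\eqref{eq:dc}. Some knowledge of $m$ is necessary for bounds of this form: if $H$ is an edge then $\Phi=1$, while counting means estimating $m$.}

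\medskip\noindent\textbf{Comparison to previous bounds.}
We have $\cost(C_i)\ge1$ and $\cost(C_i,c_i/\alpha)\le\alpha\cost(C_i)$, so $\Phi$ never exceeds~\eqref{eq:dc}. A cycle contributes the same term to both bounds. A star with $s_p\le n^p$ contributes $\alpha\cost(S_p)$ to~\eqref{eq:dc}, but only $\alpha^{1/p}\cost(S_p)$ to $\Phi$.

For example, let $p\ge2$, and let $H$ consist of two $p$-stars with an edge from the center of one to a petal of the other. Let $G$ consist of two stars of degree $\Delta=m^{p/(2p-1)}$ that share one leaf, together with a matching. Then $s_p=\Theta(\Delta^p)$, $h=\Theta(\Delta^{2p-1})$ and $\alpha=\Theta(\Delta)$. The decomposition cost is $\Theta(m)$, whereas $\Phi=\Theta(\Delta)$. This is $m^{2/3}$ for $p=2$, and its exponent tends to $1/2$ as $p$ grows.

\subsubsection{Lower bounds for all decompositions}

\begin{definition}[Admissible counts]\label{def:adm}
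Positive counts $n,m,c_1,\dots,c_r$ are \emph{admissible} for $D$ if they are the counts of some graph, and at least one of the following holds.
\begin{enumerate}
\item[(I)] $D$ contains a star (possibly a single edge), $n\ge m^{3/4}$, and $\cost(C_i)\le m^{1/4}$ for all $i$.
\item[(II)] Every $S_p\in D$ has $s_p\ge m^{(p+1)/2}$, and $\cost(O_k)\ge\cost(O_{k'})$ for all $O_k,O_{k'}\in D$ with $k<k'$.
\end{enumerate}
\end{definition}

Neither condition restricts $h$, and neither requires a cycle to be the most expensive component. The second half of (II) is vacuous if $D$ has at most one cycle length.

\begin{theorem}\label{thm:lb}
Let $D$ be any collection of $r\ge2$ odd cycles and stars. Fix admissible counts and any $1\le h\le c_1\cdots c_r$, and let $\Phi$ be the resulting pooled cost. There are a connected motif $H_D$ with optimal decomposition $D$ and a family $\mathcal G$ of graphs with the following properties.
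\begin{enumerate}
\item Every $G\in\mathcal G$ has $O(n)$ vertices, $O(m)$ edges, $O(c_i)$ copies of each $C_i$, and $\Omega(h)$ copies of $H_D$.
\item On a uniformly chosen $G\in\mathcal G$, it takes $\Omega(\min\{\Phi,m\})$ expected queries to find a copy of $H_D$, or to distinguish $G$ from an $H_D$-free graph, with probability $2/3$. The same bound therefore holds for sampling and for approximate counting.
\end{enumerate}
\end{theorem}

The pooled cost is nondecreasing in $n$, $m$ and each $c_i$, and nonincreasing in $h$. Hence, on graphs without isolated vertices, Theorems~\ref{thm:ub} and~\ref{thm:lb} determine the worst-case query complexity for these parameters: it is $\Theta(\min\{\Phi,m\})$. Motifs with a single component are treated in~\cite{ABGPRY,AKK}.

Theorem~\ref{thm:lb} treats the $c_i$ as upper bounds. If some graph attains all the counts for $H_D$, we can add it to each $G\in\mathcal G$ as a disjoint piece, as is done in~\cite{BER}. The component counts then become $\Theta(c_i)$. The bound for uniform sampling persists, since a constant fraction of the copies of $H_D$ lie in $G$.

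The lower bound of~\cite{BER} also assumes $s_p\ge m^{(p+1)/2}$. Its growth condition on cycles of different lengths is weaker than that of (II), so our theorem does not formally contain theirs. Wherever theirs applies, $\Phi$ equals~\eqref{eq:dc}.

One might hope that $\Phi$ is optimal for all counts. This is false.

\begin{theorem}\label{thm:limits}
The conclusion of Theorem~\ref{thm:lb} fails by a polynomial factor if any one of the following changes is made to Definition~\ref{def:adm}: the exponent $1/4$ in (I) is increased; the exponent $(p+1)/2$ in (II) is decreased for some $p\ge2$; or the condition on cycles in (II) is omitted.
\end{theorem}

We do not determine the optimal complexity for counts that are not admissible.

\subsection{Organization of the paper}
Section~\ref{sec:prel} fixes the model, and Section~\ref{sec:over} describes the main ideas. Theorem~\ref{thm:ub} is proved in Section~\ref{sec:ub}, and Theorems~\ref{thm:lb} and~\ref{thm:limits} in Section~\ref{sec:lb}. Further related work appears in Appendix~\ref{sec:rel}.

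\section{Preliminaries and Notation}\label{sec:prel}

Graphs are simple and undirected, $d(v)$ is the degree of $v$, and $m=\sum_v d(v)$. The motif $H$ has $\nu$ vertices, none of them isolated. Hidden constants may depend on $H$, or on $D$. A \emph{copy} of a motif is an injective homomorphism into $G$. Thus $s_1=m$ and $s_p=\sum_v d(v)(d(v)-1)\cdots(d(v)-p+1)$. Counting unlabeled subgraphs instead changes each count by a known constant factor, and the image of a uniform copy is a uniform subgraph. We identify a copy of $H$ with the tuple of its restrictions to $C_1,\dots,C_r$.

\medskip\noindent\textbf{The augmented query model.}
In unit time an algorithm can obtain the degree of a vertex, the $j$th neighbor of a vertex, whether two vertices are adjacent, or a uniformly random oriented edge. For running times we also charge unit time for real arithmetic and for drawing a uniform number in $[0,1]$.

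\medskip\noindent\textbf{Coins of unknown bias.}
A \emph{$\beta$-coin} shows heads with probability $\beta$. We use the following result.

\begin{theorem}[{\cite[Theorem 1]{Huber}}]\label{thm:huber}
For every $C>1$ and $\delta\in(0,1)$ there is an algorithm that, given a $\beta$-coin with unknown $\beta\le(1-\delta)/C$, simulates a flip of a $C\beta$-coin using at most $9.5C/\delta$ flips in expectation.
\end{theorem}

That algorithm performs $O(1)$ operations per flip. The next lemma follows from it by the power series method of~\cite{NP}.

\begin{lemma}\label{lem:div}
Given a $\theta$-coin and a $g$-coin with unknown $0<\theta\le g/2$, one can simulate a $(\theta/g)$-coin with $O(1/g)$ flips and operations in expectation.
\end{lemma}
\begin{proof}
Repeatedly pick one of the two coins at random and flip it, until heads appears. This takes at most $2/g$ flips in expectation. The last coin flipped is the $\theta$-coin with probability $\beta=\theta/(\theta+g)\le1/3$. By Theorem~\ref{thm:huber} we can therefore simulate a $2\beta$-coin. Choose $j\ge1$ with probability $2^{-j}$, and report heads if $j$ flips of the $2\beta$-coin all show heads. This happens with probability $\sum_{j\ge1}\beta^j=\theta/g$.
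\end{proof}

\section{Overview of Our Results and Techniques}\label{sec:over}

\subsection{An algorithm for sampling arbitrary motifs}

\noindent\textbf{Reusing star centers.}
The algorithm of~\cite{BER} makes about $\alpha$ trials and samples every component afresh in each one. The expensive part of a star is its center. Once the center is known, new petals cost $O(1)$ queries. We therefore draw one pool of centers and use it in all trials, with fresh petals each time. The pool may miss some centers, but a center of degree $d$ accounts for at most an $\alpha d^p/s_p$ fraction of the copies of $H$. So a center that matters on its own has degree $\Omega((s_p/\alpha)^{1/p})$, and $O(m/(s_p/\alpha)^{1/p})$ edge samples are likely to find it.

This is a form of sampling-importance-resampling~\cite{Rubin}. Subsampling from a stored sample also appears in the sublinear algorithms of~\cite{ELRS,ERS}, and the cost of many edge samples is amortized in~\cite{EMR}.

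\medskip\noindent\textbf{From estimating to sampling.}
A run of this procedure gives an unbiased estimate of $h$, but a random copy found in the run is not uniform. To measure the bias toward a copy $y$, we repeat the run with $y$ planted in it. This is the conditional run of Andrieu, Doucet and Holenstein~\cite{ADH}. We then cancel the bias using Lemma~\ref{lem:div}.

Lee, Doucet and {\L}atuszy\'nski~\cite{LDL} combined conditional runs with Theorem~\ref{thm:huber} to obtain exact samples, assuming a known lower bound on the bias of the relevant coin. Our lower bound on that bias depends on $h$ and $\Phi$, which we can only estimate with some probability of error. We replace it by its \emph{average} over fresh estimates. After scaling, this average is a valid bound on every graph. We cannot compute it, but we can flip a coin that has it as its bias.

\subsection{Decomposition-optimal lower bounds}

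As in~\cite{BER}, a hard graph has one gadget for each component. For the term $\alpha$ and the cycle terms, we hide edges by a degree-preserving switch, as in~\cite{ER,BER}. For a star term, we hide vertices of high degree, as in the lower bounds for single stars~\cite{GRS,ABGPRY}.

The difficulty is that the visible gadgets must respect all the counts simultaneously and must contain no copy of the motif. Log-convexity of the degree moments gives star gadgets that are compatible with one another. We then connect the components of $H_D$ so that, in most cases, its chromatic number exceeds that of the visible graph.

\section{Upper Bounds for Sampling Arbitrary Motifs}\label{sec:ub}

\subsection{Seeds}

For each component $C_i$ we give a constant-time procedure that either fails or returns a \emph{seed} $z$. Every copy of $C_i$ belongs to exactly one seed. Let $P_i(z)$ be the probability of returning $z$, and let $a_i(z)\ge1$ be the number of copies that belong to $z$.

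\begin{itemize}
\item If $C_i=S_p$, take the first endpoint $v$ of a uniform edge. Return $v$ if $d(v)\ge p$, and fail otherwise. The copies that belong to $v$ are those centered at $v$. Thus $P_i(v)=d(v)/m$ and $a_i(v)\le d(v)^p$.
\item If $C_i=O_k$, we use a variant of the samplers of~\cite{AKK,FGP}. Draw uniform edges $(v_1,v_2),\dots,(v_{k-2},v_{k-1})$. With probability $1/2$ let $v_k$ be a uniform neighbor of $v_1$, and otherwise let it be the first endpoint of another uniform edge. If $(v_1,\dots,v_k)$ is a copy of $O_k$, return a uniformly random cyclic shift of it, and otherwise fail. Each copy $z$ is its own seed, so $a_i(z)=1$. By the AM--GM inequality,
\[
P_i(z)=\frac1{m^{(k-1)/2}}\cdot\frac1{2k}\sum_{v\in z}\Big(\frac1{d(v)}+\frac{d(v)}m\Big)\ge\frac1{m^{k/2}}.
\]
\end{itemize}

Given $z$, we can compute $P_i(z)$ and $a_i(z)$, and draw a uniform copy that belongs to $z$, in constant time. The \emph{weight} of $z$ is $w_i(z)=a_i(z)/P_i(z)$, and a failure has weight $0$. The expected weight of a draw is $c_i$. The displayed inequality gives $o_k\le m^{k/2}$. Since also $s_p\le\min\{mn^{p-1},m^p\}$, we have $1\le\cost(C_i)\le\Phi$.

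\begin{lemma}\label{lem:seed}
Every seed $z$ of $C_i$ satisfies $\min\{1,\alpha a_i(z)/c_i\}\le\Phi\, P_i(z)$. In particular, $w_i(z)\le\Phi c_i$.
\end{lemma}
\begin{proof}
Put $t=c_i/\alpha$. For a cycle, $1/(tP_i(z))\le m^{k/2}/t$. For a star whose center has degree $d$,
\[
\min\Big\{1,\frac{d^p}t\Big\}\cdot\frac md\le\min\Big\{\frac{d^p}t,\frac d{t^{1/p}}\Big\}\cdot\frac md\le\cost(S_p,t).
\]
The second claim follows because $a_i(z)/c_i\le\min\{1,\alpha a_i(z)/c_i\}$.
\end{proof}

\subsection{The pooled estimator}

\alg{\PT$(q)$
\begin{enumerate}
\item For each $i\in[r]$, run the seed procedure of $C_i$ independently $q$ times. The outcomes form the $i$th \emph{pool}. Let $W_i$ be their average weight. If some $W_i=0$, return $X=0$.
\item For $j=1,\dots,q$, perform an independent \emph{trial}:
\begin{enumerate}
\item From each pool, pick an entry with probability proportional to its weight, and draw a uniform copy that belongs to it. Let $Y_j$ be the resulting $r$-tuple.
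\item Check by pair queries whether $Y_j$ is a copy of $H$. If so, the trial is a \emph{hit}.
\end{enumerate}
\item Return the hits and $X=W_1\cdots W_r\cdot(\text{number of hits})/q$.
\end{enumerate}}

With an alias table~\cite{Vose} for each pool, this takes time $O(q)$.

For a copy $y$ of $H$, let $z_i(y)$ be the seed of its $i$th component, and write $P_i(y)=P_i(z_i(y))$ and $a_i(y)=a_i(z_i(y))$. Let $N_i(y)$ be the multiplicity of $z_i(y)$ in the $i$th pool. By the definition of the weights,
\begin{equation}\label{eq:trial}
W_1\cdots W_r\cdot\Pr[Y_j=y\mid\text{pools}]=\prod_{i}\frac{N_i(y)}{qP_i(y)}.
\end{equation}
Let $X_y$ be the part of $X$ contributed by trials with $Y_j=y$, so that $X=\sum_yX_y$.

The run \emph{planted at $y$} differs from an ordinary run in two ways: the first entry of the $i$th pool is set to $z_i(y)$ for every $i$, and $Y_1$ is set to $y$. Denote its output by $X^y$. Given $y$, this run also takes time $O(q)$.

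\begin{lemma}\label{lem:plant}
For every copy $y$ and every function $\varphi\ge0$, we have $\E[X_y\,\varphi(X)]=\E[\varphi(X^y)]$.
\end{lemma}
\begin{proof}
Let $F$ be the expectation of $\varphi(X)$ given the pools and the event $Y_1=y$. By the symmetry of the trials and by~\eqref{eq:trial},
\[
\E[X_y\,\varphi(X)]=\E\big[W_1\cdots W_r\,\mathbf 1[Y_1=y]\,\varphi(X)\big]=\E\Big[F\prod_i\frac{N_i(y)}{qP_i(y)}\Big].
\]
Reordering a pool does not change $F$. Hence we may replace each $N_i(y)/q$ by the indicator that the first entry of pool $i$ is $z_i(y)$. These $r$ events are independent and have probabilities $P_i(y)$. The expression becomes the expectation of $F$ conditioned on all of them, which is $\E[\varphi(X^y)]$.
\end{proof}

\begin{lemma}\label{lem:mean}
For every copy $y$, we have $\E[X^y]\le h\,(1+\Phi/q)^{r+1}$.
\end{lemma}
\begin{proof}
The planted pools are independent, and Lemma~\ref{lem:seed} gives $\E[W_i]\le c_i(1+\Phi/q)$. The first trial thus contributes at most
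\[
\frac{c_1\cdots c_r}{q}\Big(1+\frac\Phi q\Big)^r\le h\cdot\frac\Phi q\Big(1+\frac\Phi q\Big)^r
\]
to $\E[X^y]$. Equation~\eqref{eq:trial} applies to the other trials. Summing over the copies $y'$ of $H$, their total contribution is at most
\[
\sum_{y'}\prod_i\frac{\E[N_i(y')]}{qP_i(y')}
\le\sum_{y'}\prod_i\Big(1+\frac{\mathbf 1[z_i(y')=z_i(y)]}{qP_i(y)}\Big)
=\sum_{I\subseteq[r]}h_I\prod_{i\in I}\frac1{qP_i(y)},
\]
where $h_I$ counts the copies $y'$ with $z_i(y')=z_i(y)$ for all $i\in I$. We have $h_I\le h$ and $h_I\le\prod_{i\in I}a_i(y)\prod_{i\notin I}c_i$. Therefore
\[
\frac{h_I}h\le\min\Big\{1,\ \alpha\prod_{i\in I}\frac{a_i(y)}{c_i}\Big\}\le\prod_{i\in I}\min\Big\{1,\frac{\alpha a_i(y)}{c_i}\Big\}\le\prod_{i\in I}\Phi P_i(y).
\]
The middle inequality is trivial if every factor on its right is $1$, and otherwise it follows from $\alpha\ge1$ and $a_i(y)\le c_i$. The last inequality is Lemma~\ref{lem:seed}. So the other trials contribute at most $h(1+\Phi/q)^r$. Adding the two contributions proves the lemma.
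\end{proof}

\begin{corollary}\label{cor:var}
For every $q$ we have $\E[X]=h$. If $q\ge\Phi$, then $\operatorname{Var}[X]\le2^{r+1}h^2\Phi/q$.
\end{corollary}
\begin{proof}
Sum Lemma~\ref{lem:plant} over $y$, first with $\varphi=1$ and then with $\varphi(x)=x$. With Lemma~\ref{lem:mean}, this gives $\E[X]=h$ and $\E[X^2]\le h^2(1+\Phi/q)^{r+1}$.
\end{proof}

\subsection{Finding the right scale}

We estimate $h$ and $\Phi$ by geometric search, in the manner of~\cite{GR,ELRS}. For exact sampling we need bounds on the moments of the error in both directions.

\begin{lemma}\label{lem:rough}
There are a constant $M\ge1$, depending only on $H$, and a procedure \RE\ with the following properties. It runs in expected time $O(\Phi)$ and returns a real $\hat h>0$ and an integer $\hat\Phi\ge1$. Its error
\[
R=\max\{\hat h/h,\ h/\hat h,\ \hat\Phi/\Phi,\ \Phi/\hat\Phi\}
\]
satisfies $\E[R^{r+2}]\le M$.
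\end{lemma}
\begin{proof}
Call a function $\psi:(0,\infty)\to(0,\infty)$ \emph{regular} if $x^{1/\nu}\le\psi(t/x)/\psi(t)\le x$ for all $t>0$ and $x\ge1$. Minima and maxima of regular functions are regular, so each $\cost(C_i,\cdot)$ is regular.

Given a regular $\psi$, define $t_j$ by $\psi(t_j)=2^j$, and note that $t_j\ge2t_{j+1}$. Consider the following search, where $L$ is an even constant. For $j=0,1,\dots$, run \PT$(2^j)$ independently $L$ times. If at least half of the outputs are at least $t_j$, stop and return $\hat h=t_j$.

Put $B=\max\{1,\Phi/\psi(h)\}$. We claim that for every constant $\ell\ge1$ and every sufficiently large $L$, the search takes expected time $O(\Phi+\psi(h))$ and satisfies
\begin{equation}\label{eq:search}
\E[(\hat h/h)^\ell]=O(1),\qquad \E[(h/\hat h)^\ell]=O(B^{\ell\nu}).
\end{equation}
By Markov's inequality, the search stops at step $j$ with probability at most $2^L(h/t_j)^{L/2}$. Hence $\E[(\hat h/h)^\ell]\le1+2^L\sum_{t_j>h}(h/t_j)^{L/2-\ell}=O(1)$.

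Next, let $j^*$ be the least $j$ with $2^j\ge\max\{2^{r+7}\Phi,\,2\psi(h)\}$. Then $2^{j^*}=O(B\psi(h))$. For $j\ge j^*$ we have $t_j\le h/2$. By Corollary~\ref{cor:var} and Chebyshev's inequality, each output at such a step is below $h/2$ with probability at most $1/16$. The search therefore continues past that step with probability at most $2^L16^{-L/2}=2^{-L}$. If $L\ge\ell\nu+1$, the last index $J$ satisfies $\E[2^{\ell\nu J}]=O(2^{\ell\nu j^*})$. This gives the time bound. It also gives the second bound in~\eqref{eq:search}, because regularity implies $h/t_J\le\max\{1,2^J/\psi(h)\}^\nu$.

\RE\ first applies the search to each $C_i$, viewed as a motif with one component, using $\psi=\cost(C_i,\cdot)$. The pooled cost of this motif is $\cost(C_i)\le\Phi$, and $B=1$. We obtain estimates $\hat c_i$ whose error $R_0=\max_i\max\{\hat c_i/c_i,c_i/\hat c_i\}$ has bounded moments up to any prescribed order.

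It then applies the search to $H$, where $\psi(t)$ is the formula for $\Phi$ with $\hat c_i$ in place of $c_i$ and $t$ in place of $h$. This function is regular, and $\psi(h)$ is within a factor $R_0^r$ of $\Phi$. The procedure returns $\hat h$ and $\hat\Phi=\psi(\hat h)=2^J$. We have $B\le R_0^r$ and $R\le R_0^r\max\{\hat h/h,h/\hat h\}$. Apply the claim conditioned on the $\hat c_i$, and then average over them.
\end{proof}

\subsection{General motif sampler}

\alg{\SH$(H)$

\smallskip Repeat the following round until a copy is returned.
\begin{enumerate}
\item Run \RE, and call its output $(\hat h,q)$.
\item Run \PT$(q)$. With probability $X/(X+\hat h)$, \emph{propose} the copy $y$ found in a uniformly chosen hit. Otherwise end the round.
\item Return $y$ with probability $\theta/g(y)$, applying Lemma~\ref{lem:div} to the following two coins.
\begin{itemize}
\item \emph{The $g(y)$-coin.} Run \PT$(q)$ planted at $y$, and show heads with probability $\hat h/(X^y+\hat h)$.
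\item \emph{The $\theta$-coin.} Obtain a fresh output $(h',\Phi')$ of \RE, and show heads with probability $f(h',\Phi')/(2M)$, where
\[
f(h',\Phi')=\frac{\hat h}{\hat h+h'(1+\Phi'/q)^{r+1}}.
\]
\end{itemize}
\end{enumerate}}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Consider one round of \SH, and condition on $(\hat h,q)$. The biases
\[
g(y)=\E\big[\hat h/(X^y+\hat h)\big]\qquad\text{and}\qquad\theta=\E[f(h',\Phi')]/(2M)
\]
are now fixed numbers, and $\theta$ does not depend on $y$.

We first check that Lemma~\ref{lem:div} applies. Jensen's inequality and Lemma~\ref{lem:mean} give $g(y)\ge f(h,\Phi)$. If $(h',\Phi')$ has error $R'$, then $f(h',\Phi')$ is within a factor $(R')^{r+2}$ of $f(h,\Phi)$. By Lemma~\ref{lem:rough} and Jensen's inequality,
\begin{equation}\label{eq:theta}
\frac{f(h,\Phi)}{2M^2}\le\theta\le\frac{f(h,\Phi)}2\le\frac{g(y)}2.
\end{equation}
This holds for every value of $(\hat h,q)$, however inaccurate.

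By Lemma~\ref{lem:plant}, a copy $y$ is proposed with probability
\[
\E\Big[\frac{X_y}{X+\hat h}\Big]=\E\Big[\frac1{X^y+\hat h}\Big]=\frac{g(y)}{\hat h}.
\]
It is therefore returned with probability $\theta/\hat h$, which is the same for all $y$. Hence the output is exactly uniform.

We turn to the running time. Let $R$ be the error of $(\hat h,q)$. By~\eqref{eq:theta}, the round returns a copy with probability
\[
\frac{\theta h}{\hat h}\ge\frac1{2M^2\,\big(R+(1+R)^{r+1}\big)}.
\]
By Lemma~\ref{lem:rough} and Jensen's inequality, the average of this over $(\hat h,q)$ is $\Omega(1)$. A flip of either coin takes expected time $O(q+\Phi)$. So the expected time of Steps 2 and 3 is
\[
O(q)+\sum_y\frac{g(y)}{\hat h}\cdot O\Big(\frac{q+\Phi}{g(y)}\Big)=O(R^2\Phi),
\]
whose average is $O(\Phi)$. The rounds are independent and identically distributed, so Wald's identity bounds the total expected time by $O(\Phi)$.

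To estimate $h$, run \RE\ and return the output of \PT$(q)$ with $q=\lceil36M2^{r+1}\hat\Phi/\eps^2\rceil$. The expected time is $O(\Phi/\eps^2)$. With probability at least $5/6$ we have $R\le6M$. In that case Corollary~\ref{cor:var} shows that $|X-h|\le\eps h$ with probability at least $5/6$.

Finally, once either algorithm has made $\min\{n+m,m\log m\}$ queries, it can read the whole graph. It does so through the adjacency lists or by sampling edges until all $m$ have appeared, whichever is cheaper. It then continues on the stored graph, with the same output distribution.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

Fix $D$, admissible counts and $h$, and let $\Gamma$ be a graph with counts $n,m,c_1,\dots,c_r$. Write $b=\sqrt m\le n$. Let $\gamma$ be the largest cost of a cycle in $D$, with $\gamma=1$ if there is no cycle. Then $\Phi\ge\alpha\gamma$, and $o_k\ge b^k/\gamma$ for every $O_k\in D$. We first prove a lower bound of $\Omega(\min\{\alpha\gamma,m\})$, and then treat the case $\Phi>\alpha\gamma$.

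Under (I), every $S_p\in D$ has $s_p\ge m^{3p/4}$. Since $s_1=m$, both (I) and (II) imply
\begin{equation}\label{eq:dense}
s_p\ge b^{p+1}\qquad\text{for every }S_p\in D.
\end{equation}
The moments $\mu_p=\sum_v d_\Gamma(v)^p$ therefore satisfy $s_p\le\mu_p=O(s_p+m)=O(s_p)$ for these $p$.

\subsection{Hard families and gadgets}

We store a graph as adjacency lists together with an array of its edges. An edge sample reads a uniform position of the array.

\begin{definition}
Graphs $G_0,G_1,\dots,G_Q$ with the same vertex set and the same number of edges form a \emph{hard family} if $G_0$ is $H_D$-free and the following holds. For each degree, neighbor or pair query, and for each array position, at most one $G_j$ gives an answer different from that of $G_0$.
\end{definition}

The next lemma is the usual block sensitivity argument~\cite{Nisan}.

\begin{lemma}\label{lem:hide}
Suppose that an algorithm accepts $G_0$ with probability at most $1/3$, and accepts $G_j$, for a uniform $j\in[Q]$, with probability at least $2/3$. Then its expected number $T$ of queries on $G_j$ is at least $Q/36$.
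\end{lemma}
\begin{proof}
Make the algorithm reject instead of exceeding $6T$ queries. It still accepts $G_j$ with probability at least $1/2$. Fix its randomness and the positions read by its edge samples. Its runs on $G_0$ and $G_j$ then coincide for all but at most $6T$ values of $j$. Hence $1/2-1/3\le6T/Q$.
\end{proof}

An algorithm that finds a copy yields such a test, since the copy can be verified with $O(1)$ queries. We take $\mathcal G=\{G_1,\dots,G_Q\}$.

\medskip\noindent\textbf{Constructing the motif $H_D$.}
We obtain $H_D$ from the disjoint union of $C_1,\dots,C_r$ by adding edges, called \emph{links}. Each link will either touch a star center or join two cycle vertices. Give weight $0$ to centers, $1$ to petals and $1/2$ to cycle vertices. The endpoints of every edge have total weight at most $1$, and all the weights sum to the value of $D$. By weak LP duality, $D$ is optimal for $H_D$.

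\medskip\noindent\textbf{Constructing the graphs.}
A \emph{gadget} for $C_i$ has a vertex set $V_x$, called a \emph{part}, for each vertex $x$ of $C_i$. It has edges only between parts that are adjacent in $C_i$. A copy of $C_i$ is \emph{transversal} if it maps each $x$ into $V_x$. We take disjoint gadgets and, for each link $xy$, join $V_x$ completely to $V_y$. Any choice of one transversal copy in each gadget then gives a copy of $H_D$. All part sizes below are rounded up.

The \emph{pattern} of a graph divided into parts has one vertex per part, with two parts adjacent if some edge joins them. A proper coloring of the pattern gives one of the graph. A cycle of odd length $k$ projects to a closed walk in the pattern, and the edges of this walk include an odd cycle of length at most $k$.

Call a graph \emph{light} if it has $O(n)$ vertices, $O(m)$ edges, and $\sum_vd(v)^p=O(s_p)$ for every $S_p\in D$. Subgraphs of light graphs are light, and so are unions of $O(1)$ light graphs. The graph $\Gamma$ is light. By~\eqref{eq:dense}, so is every graph with $O(n)$ vertices, $O(m)$ edges and maximum degree $O(b)$.

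Call a pair $(K,d)$ \emph{safe} if $K\ge1$, $b\le d\le n$, $Kd=O(m)$, and $Kd^p=O(s_p)$ for every $S_p\in D$. For such a pair $K=O(b)$, and a complete bipartite graph with sides of sizes $O(K)$ and $O(d)$ is light.

\begin{lemma}\label{lem:safe}
\begin{enumerate}
\item[(a)] Every $S_p\in D$ has a safe pair $(K_p,d_p)$ with $K_pd_p^p\ge s_p$. Moreover, $d_p$ is nondecreasing in $p$, and $K_pd_p=m$ for the smallest star of $D$.
\item[(b)] Under (I), the largest star $S_p\in D$ also has a safe pair with $Kd^p=s_p$ and $d\ge\gamma b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Delta$ be the maximum degree of $\Gamma$.

(a) For $p=1$ take $(b,b)$, which is safe by~\eqref{eq:dense}. For $p\ge2$, let $p'$ be the largest element of $\{1\}\cup\{e:S_e\in D\}$ below $p$. Define the pair by $K_pd_p^{p}=\mu_p$ and $K_pd_p^{p'}=\mu_{p'}$. By H\"older's inequality, $e\mapsto\log\mu_e$ is convex. The function $e\mapsto\log(K_pd_p^e)$ is its secant through $p'$ and $p$. Hence $K_pd_p^e\le\mu_e$ for all $e\ge1$ outside $(p',p)$, and the slopes $\log d_p$ are nondecreasing. For the first secant we have $p'=1$, so $K_pd_p=m$ and $d_p=(\mu_p/m)^{1/(p-1)}\ge b$. Finally, $\mu_p\le\Delta^{p-p'}\mu_{p'}$ gives $d_p\le\Delta\le n$, and so $K_p\ge\mu_p/\Delta^p\ge1$.

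(b) Take $d=\min\{n,s_p^{1/p}\}\ge m^{3/4}\ge\gamma b$ and $K=s_p/d^p\ge1$. Since $\Delta\le n$ and $\Delta^p\le\mu_p=O(s_p)$, we have $\Delta=O(d)$. Thus $Kd^e\le\mu_p/d^{p-e}=O(\mu_e)$ for $1\le e\le p$.
\end{proof}

We use three kinds of gadgets. Each is light and has $\Omega(c_i)$ transversal copies of its component.

\begin{itemize}
\item The \texttt{star-gadget} for $S_p$ has a center part of size $K$, joined completely to $p$ petal parts of size $d$. Unless stated otherwise, $(K,d)=(K_p,d_p)$.

\item The \texttt{thin-gadget} for $O_k$ has two adjacent \emph{end parts} of size $b$, and $k-2$ \emph{inner parts} of size $\min\{b,o_k^{1/(k-2)}\}$. Consecutive parts are completely joined, except that the end parts are joined by only $\lceil\tau_k\rceil$ \emph{closing edges}, where $\tau_k=\max\{1,m/\cost(O_k)\}$. Whether or not $\cost(O_k)\le m$, it has $\Theta(o_k)$ transversal copies.

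\item The \texttt{extracted-gadget} for $O_k$ is a subgraph of $\Gamma$ on $O(\gamma b)$ vertices. At most $k\delta b^{k-1}$ copies of $O_k$ in $\Gamma$ contain a vertex of degree at most $\delta$. Indeed, such a copy is specified by the position of this vertex, $(k-1)/2$ edges, and one neighbor of this vertex. Delete the vertices of degree at most $\delta=b/(2k\gamma)$. At least $o_k/2$ copies and at most $2k\gamma b$ vertices remain. A random division into $k$ parts makes a $k^{-k}$ fraction of these copies transversal in expectation. Fix a division that achieves this, and keep only the edges between consecutive parts.
\end{itemize}

We need two bounds on the number of cycles of length $k$, where $O_k\in D$.

\begin{lemma}\label{lem:cyc}
\begin{enumerate}
\item[(a)] In a graph with $O(m)$ edges, each vertex lies on $O(b^{k-1})$ cycles of length $k$.
\item[(b)] Suppose a graph has $O(1)$ parts, all of size $O(b)$ except for petal parts of star gadgets that are adjacent only to their center parts. Then any $j$ given vertices outside the star gadgets lie together on $O(b^{k-j})$ cycles of length $k$. Under (II), only $O(o_k)$ cycles of length $k$ use a closing edge of a thin gadget and meet all of its inner parts.
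\end{enumerate}
\end{lemma}
\begin{proof}
(a) The other $k-1$ vertices are specified by $(k-1)/2$ edges.

(b) Fix the sequence of parts that the cycle visits and the positions of the given vertices. Each petal vertex is followed by a center vertex, and this pair has $O(Kd)=O(b^2)$ choices. Every other unspecified vertex has $O(b)$ choices.

For the last claim, consider a thin gadget for $O_{k'}$. A closing edge and one vertex from each inner part can be chosen in $O(o_{k'})$ ways. A cycle that contains them has $k\ge k'$. The number of such cycles is $O(o_{k'}b^{k-k'})=O(b^k/\cost(O_{k'}))$, which is $O(o_k)$ by (II).
\end{proof}

In each construction below we modify the gadget of one component, which we call $C_1$. To obtain Theorem~\ref{thm:lb}, it suffices to build a hard family of the required size in which every $G_j$ with $j\ge1$ has three properties: it is light, it has $O(o_k)$ copies of each $O_k\in D$, and it has $\Omega(c_1/\alpha)$ transversal copies of $C_1$. The last property gives $\Omega(c_1\cdots c_r/\alpha)=\Omega(h)$ copies of $H_D$.

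\subsection{Warm up: hiding edges in a decomposition into stars}\label{sec:warm}

Let $Q=\lfloor\min\{\alpha\gamma,m\}\rfloor$, and let $xx'$ be an edge of $C_1$ with $|V_x||V_{x'}|\ge m$. We \emph{hide} $xx'$ as follows. Delete all edges between $V_x$ and $V_{x'}$. Add a twin $\bar v$ of every $v\in V_x\cup V_{x'}$, forming two new parts. For all $(v,w)\in V_x\times V_{x'}$, add the edges $v\bar w$ and $\bar vw$. The result is $G_0$. Its pattern is $H_D-xx'$ with two pendant vertices added.

Choose $Q$ disjoint blocks of $\lfloor m/Q\rfloor$ pairs in $V_x\times V_{x'}$. To obtain $G_j$, for every pair $(v,w)$ in block $j$ replace $v\bar w$ and $\bar vw$ by the \emph{switched edges} $vw$ and $\bar v\bar w$. The new edges take the places of the old ones in the lists and in the array. No degree changes, and every other answer depends on at most one pair $(v,w)$. So the family is hard, provided that $G_0$ is $H_D$-free.

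\begin{lemma}\label{lem:stars}
If $D$ has no cycle, then Theorem~\ref{thm:lb} holds with $\alpha$ in place of $\Phi$.
\end{lemma}
\begin{proof}
Let $C_1=S_p$ be a smallest star, with center $x$ and a petal $x'$. Link $x$ to all other centers, and link $x'$ to the center of $C_2=S_{p'}$. Use star gadgets and hide $xx'$, which is possible because $K_pd_p=m$.

The motif contains a triangle, while $H_D-xx'$ is a tree. Thus $G_0$ is bipartite and $H_D$-free. Links between centers join parts of size $O(b)$. The remaining link joins parts of sizes $K_{p'}$ and $d_p\le d_{p'}$. The twin edges and the switched edges join parts of sizes $K_p$ and $d_p$. Hence $G_j$ is light. It has at least $\lfloor m/Q\rfloor d_p^{p-1}\ge K_pd_p^p/(2\alpha)\ge s_p/(2\alpha)$ transversal copies of $C_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lb}}

\begin{lemma}\label{lem:cycles}
If $D$ has a cycle, then Theorem~\ref{thm:lb} holds with $\alpha\gamma$ in place of $\Phi$.
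\end{lemma}
\begin{proof}
Let $C_1=O_{k_1}$ be a cycle of cost $\gamma$. Under (II) we choose it to be a shortest cycle of $D$. Give it a thin gadget with end parts $V_x,V_{x'}$, and hide $xx'$ as in Section~\ref{sec:warm}. By the choice of $Q$,
\[
\tau_{k_1}/(2\alpha)\le\lfloor m/Q\rfloor\le2\tau_{k_1}.
\]
So $G_j$ has $\Omega(c_1/\alpha)$ transversal copies of $C_1$. It has $O(\tau_{k_1})$ switched edges, and we regard these as the closing edges of this gadget.

\medskip\noindent\emph{Case (I).}
Let $u$ be the center of a largest star, and give this star the pair $(K,d)$ of Lemma~\ref{lem:safe}(b). Use extracted gadgets for the cycles other than $C_1$. Link $u$ to every vertex of $C_1$, to one vertex of each other cycle, and to every other center.

The motif contains an odd wheel, so it is not $3$-colorable. In $H_D-xx'$ the wheel becomes a fan, and the other components are attached by bridges. Thus $G_0$ is $3$-colorable and $H_D$-free. Every part linked to $V_u$ has size $O(\gamma b)=O(d)$, so $G_j$ is light.

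We have $K=O(m/d)=O(b/\gamma)$. By Lemma~\ref{lem:cyc}(a), $O(b^k/\gamma)$ cycles of length $k$ meet $V_u$. Any other odd cycle uses no link. So it lies in an extracted gadget, which has at most $o_k$ copies of $O_k$, or among the $O(b)$ vertices of the gadget of $C_1$ and its twins. In the latter case it uses one of the $O(m/\gamma)$ switched edges, and there are $O(b^k/\gamma)$ such cycles. The total is $O(o_k)$.

\medskip\noindent\emph{Case (II).}
Use thin gadgets for all cycles. Link $x$ to every center and to one end vertex of each other cycle. Let $\ell$ be the number of other cycles of length $k_1$ in $D$. All links in this case join parts of size $O(b)$, so $G_j$ is light and Lemma~\ref{lem:cyc}(b) applies.

Suppose first that $\ell=0$ or $\gamma>m$. All links are bridges. The odd cycles in the pattern of $G_j$ are therefore the cycles of $D$ and the cycle obtained from $C_1$ by passing through the twin parts. Hence every odd cycle of $G_j$ uses a closing edge of some thin gadget and meets all of its inner parts. Lemma~\ref{lem:cyc}(b) gives the bound $O(o_k)$.

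In $G_0$, a cycle of length $k_1$ must use a closing edge of one of the $\ell$ other gadgets for $O_{k_1}$. If $\gamma>m$, each of these has a single closing edge. So $G_0$ has at most $\ell$ vertex-disjoint cycles of length $k_1$. Since $H_D$ has $\ell+1$ of them, $G_0$ is $H_D$-free.

Now suppose that $\ell\ge1$ and $\gamma\le m$. Let $C_2$ be another cycle of length $k_1$, with end vertices $y,y'$. Add the three missing links between $\{x,x'\}$ and $\{y,y'\}$, so that $H_D$ contains a $4$-clique. To $3$-color $H_D-xx'$, give $x$ and $x'$ one color and give $y$ and $y'$ the other two. The inner vertices of $C_1$ and $C_2$ have degree two, and the other components are attached by bridges, so the coloring extends. Thus $G_0$ is $H_D$-free.

The gadgets of $C_1$ and $C_2$, together with the twins and the links between the two gadgets, become bipartite when their $O(m/\gamma)$ closing edges are deleted. By Lemma~\ref{lem:cyc}(b), $O(b^k/\gamma)$ cycles of length $k$ use one of these edges. Every other odd cycle uses a closing edge of another thin gadget and meets all of its inner parts. Again the total is $O(o_k)$.
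\end{proof}

\begin{lemma}\label{lem:center}
Theorem~\ref{thm:lb} holds if $\Phi>\alpha\gamma$.
\end{lemma}
\begin{proof}
Since $\cost(S_1,m/\alpha)=\alpha$, the maximum that defines $\Phi$ is attained by a star $C_1=S_p$ with $p\ge2$. Set
\[
d=\min\{n,(s_p/\alpha)^{1/p}\},\qquad K=\frac{s_p}{\alpha d^p}\ge1 .
\]
We have $d\le n$, and either $K=1$ or $d=n$. In both cases $\cost(S_e,Kd^e)=m/(Kd)$ for every $e\ge1$. Taking $e=p$ gives $\Phi=m/(Kd)$. For any $S_e\in D$, the inequality $\cost(S_e,s_e/\alpha)\le\Phi$ then gives $Kd^e\le s_e/\alpha$.

The hypothesis $\Phi>\alpha\gamma$ says that $d^{p-1}>\gamma s_p/m$. By~\eqref{eq:dense} we get $d>b$, so $(K,d)$ is safe. Under (I) we get more:
\[
d^{p-1}>\gamma m^{3p/4-1}=\gamma\, m^{(p-2)/4}\,b^{p-1}\ge(\gamma b)^{p-1},
\]
and hence $d>\gamma b$.

\medskip\noindent\emph{The motif.}
Let $u$ be the center of $C_1$. Link $u$ to all cycle vertices and to all other centers. If $D$ has no cycle, add one more link, using $C_2=S_{p'}$. It joins $u$ to a petal of $C_2$ if $d_{p'}\le d$, and it joins the center of $C_2$ to a petal of $C_1$ otherwise.

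If $D$ has a cycle, then $H_D$ contains an odd wheel and $H_D-u$ is $3$-colorable. Otherwise $H_D$ contains a triangle and $H_D-u$ is a forest.

\medskip\noindent\emph{The graphs.}
For the cycles, use extracted gadgets under (I) and thin gadgets under (II). Give $C_1$ petal parts of size $d$, and build all gadgets and links except for the part $V_u$ and its edges. Every part that should be joined to $V_u$ has size $O(d)$. Cut each of these parts into \emph{chunks} of at most $\lceil b\rceil$ vertices, with $O(d/b)$ chunks in total.

Let $Q=\lfloor\Phi\rfloor$. Call the elements of $[Q]\times[\lceil K\rceil]$ \emph{labels}; there are at most $2m/d$ of them. For each label $\lambda$, add an isolated vertex $u_\lambda$. For each label and each chunk, add a \emph{fragment}, which is a new vertex adjacent to the whole chunk. This is $G_0$. The fragments attached to one part form a pendant vertex of the pattern. Hence $G_0$ is $3$-colorable, and it is bipartite if $D$ has no cycle. So $G_0$ is $H_D$-free.

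To obtain $G_j$, take every label $\lambda$ with first coordinate $j$, and move all edges of its fragments to $u_\lambda$. These edges keep their positions in the array and in the lists of the chunk vertices. Each answer depends on at most one label, so the family is hard. In $G_j$ these $\lceil K\rceil$ vertices $u_\lambda$ form the missing part $V_u$. This gives at least $Kd^p=c_1/\alpha$ transversal copies of $C_1$.

\medskip\noindent\emph{The counts.}
We added $O(b)$ vertices. The edges at the fragments form a graph with $O(m)$ edges and maximum degree $O(b)$. The edges at $V_u$ form a complete bipartite graph with sides $O(K)$ and $O(d)$. The only possible link that avoids $u$ joins parts of sizes $K_{p'}$ and $d<d_{p'}$. Thus $G_j$ is light.

It remains to count cycles of length $k$ when $O_k\in D$. Under (I), a cycle through a fragment or a vertex $u_\lambda$ is determined by the position and label of that vertex and by the other $k-1$ vertices. There are $O((m/d)b^{k-1})=O(b^k/\gamma)$ such cycles. Every other odd cycle lies in an extracted gadget.

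Under (II), we have $K=m/(d\Phi)\le b/\gamma$, so $O(b^k/\gamma)$ cycles meet $V_u$ by Lemma~\ref{lem:cyc}(a). Every other odd cycle lies in a single thin gadget together with its fragments. It therefore uses a closing edge and meets all inner parts, and Lemma~\ref{lem:cyc}(b) applies to this subgraph. In both cases the total is $O(o_k)$.
\end{proof}

Lemmas~\ref{lem:stars} and~\ref{lem:cycles} cover the case $\Phi=\alpha\gamma$, and Lemma~\ref{lem:center} covers the remaining case. This proves Theorem~\ref{thm:lb}.

\subsection{Counts that are not admissible: proof of Theorem~\ref{thm:limits}}

We give two sets of counts for which every connected motif with the given decomposition is easier than $\Phi$ predicts.

\medskip\noindent\textbf{Few stars.}
Let $D=\{O_3,S_p\}$ with $p\ge2$. Fix $0<\eta\le1/10$ and let $\kappa=m^{1/2-\eta}$. A clique on $\kappa$ vertices together with a matching has $n=\Theta(m)$, $o_3=\Theta(\kappa^3)$ and $s_p=\Theta(\kappa^{p+1})$. Take $h=\sqrt m\,s_p$, so that $\Phi=\Theta(m)$.

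Every motif with decomposition $D$ also has the decomposition $\{S_2,S_p\}$, because a triangle contains a spanning $2$-star. In any graph with $O(m)$ edges and $O(\kappa^{p+1})$ copies of $S_p$, H\"older's inequality gives
\[
s_2\le\Big(\sum_vd(v)\Big)^{\frac{p-2}{p-1}}\Big(\sum_vd(v)^p\Big)^{\frac1{p-1}}=O(m^{3/2-\eta}).
\]
If this graph has $\Omega(h)$ copies of the motif, the three terms of the pooled cost for $\{S_2,S_p\}$ are
\[
O(m^{1-\eta}),\qquad O(m^{3/4}),\qquad O\big((m/\kappa)^{1+1/p}\big)=O(m^{3/4+3\eta/2}).
\]
By Theorem~\ref{thm:ub}, sampling and counting take time $O(m^{1-\eta})$. Since $\eta$ can be arbitrarily small, the exponent $(p+1)/2$ cannot be decreased. For $p=2$ the component costs are $\Theta(m^{3\eta})$ and $\Theta(m^{1/4+3\eta/2})$, so the exponent $1/4$ cannot be increased.

\medskip\noindent\textbf{Few long cycles.}
Let $D=\{O_3,O_7\}$. For a large integer $\lambda$, put $x=\lambda^5$ and $n=x^6$. Take a clique on $n/x$ vertices and a balanced complete bipartite graph on the remaining vertices. This graph has $m=\Theta(n^2)$, $o_3=\Theta((n/x)^3)$ and $o_7=\Theta((n/x)^7)$. With $h=o_3o_7$ we get $\Phi=\Theta(x^7)=o(m)$.

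Let $H$ be a connected motif with decomposition $D$. Number the vertices of the two cycles so that their first vertices are adjacent. Let $G$ be any graph that satisfies the first item of Theorem~\ref{thm:lb}. After padding with isolated vertices and changing $n$ by a constant factor, we may assume that $G$ has exactly $n$ vertices and that $\lambda$ divides $n$. We show that $O(x^7/\lambda)$ expected queries suffice to find a copy of $H$ and to estimate the number of copies.

Call a vertex \emph{high} if its degree exceeds $n/\lambda$, and \emph{rich} if it has more than $n/\lambda$ high neighbors. Let $T$ be the number of triangles whose first vertex is rich. For an oriented edge $(a,a')$, let $F$ be the set of rich common neighbors of $a$ and $a'$. The sizes $|F|$ sum to $T$.

At least $|F|n^2/\lambda^2$ walks $(u,w,z)$ start in $F$. By Cauchy--Schwarz, at least $|F|^2n^3/\lambda^4$ ordered pairs of these walks have the same last vertex. Each pair gives a closed walk $(a,u,w,z,w',u',a')$. At most $|F|n^3$ of these closed walks have $u=u'$, and $O(|F|^2n^2)$ repeat a vertex in some other way. Summing over the at most $n^2$ oriented edges, we find that $G$ has at least $T^2n/(2\lambda^4)-Tn^3$ copies of $O_7$. Since $Tn^3=O(n^6/x^3)=o((n/x)^7)$, it follows that
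\[
T=O(\lambda^2x^{-1/2})\cdot(n/x)^3=o((n/x)^3).
\]
Let $h'$ be the number of copies of $H$ in which the first triangle vertex is not rich. The other copies number $O(To_7)$, so $h'$ is a $1-o(1)$ fraction of all copies.

The algorithm reads all degrees and then repeats the following experiment. It draws a uniform triple of vertices. If the triple is a triangle, it reads the neighbors of its first vertex $u$. If $u$ is not rich, it makes $x^7/\lambda$ independent attempts to extend the triangle to a copy of $H$. An attempt draws a uniform $j\in[n/\lambda]$ and does one of the following, each with probability $1/2$.
\begin{itemize}
\item Let $v_1$ be the $j$th high neighbor of $u$, and draw $v_2,\dots,v_7$ uniformly.
\item Draw $v_1$ uniformly, and give up if it is high. Let $v_2$ be its $j$th neighbor, and draw $v_3,\dots,v_7$ uniformly.
\end{itemize}
An attempt also gives up if the requested neighbor does not exist. It finds each extension with probability exactly $\lambda/(2n^7)$.

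Let $Z$ be the number of successful attempts in one experiment. Then $\E[Z]=h'x^7/(2n^{10})=\Theta(x^{-3})$. Given the triple, $Z$ is binomial with mean $O(1)$, so $\E[Z^2]=O(\E[Z])$. By Chebyshev's inequality, $O(x^3)$ experiments suffice to find a copy and to estimate $h'$ to any fixed relative accuracy, with probability $2/3$. In expectation, only $O(1)$ of the triples are triangles. The expected number of queries is therefore $O(n+x^7/\lambda)=O(\Phi^{34/35})$. This proves Theorem~\ref{thm:limits}.\qed

\begin{thebibliography}{99}\small
\bibitem{ABGPRY} M. Aliakbarpour, A. S. Biswas, T. Gouleakis, J. Peebles, R. Rubinfeld and A. Yodpinyanee. Sublinear-time algorithms for counting star subgraphs via edge sampling. \emph{Algorithmica} 80, 2018.
\bibitem{ADH} C. Andrieu, A. Doucet and R. Holenstein. Particle Markov chain Monte Carlo methods. \emph{J. R. Stat. Soc. B} 72, 2010.
\bibitem{AKK} S. Assadi, M. Kapralov and S. Khanna. A simple sublinear-time algorithm for counting arbitrary subgraphs via edge sampling. \emph{ITCS}, 2019.
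\bibitem{BER} A. S. Biswas, T. Eden and R. Rubinfeld. Towards a decomposition-optimal algorithm for counting and sampling arbitrary motifs in sublinear time. \emph{APPROX/RANDOM}, 2021. arXiv:2107.06582.
\bibitem{ELRR} T. Eden, R. Levi, D. Ron and R. Rubinfeld. Approximately counting and sampling Hamiltonian motifs in sublinear time. \emph{STOC}, 2025.
\bibitem{ELRS} T. Eden, A. Levi, D. Ron and C. Seshadhri. Approximately counting triangles in sublinear time. \emph{SIAM J. Comput.} 46, 2017.
\bibitem{EMR} T. Eden, S. Mossel and R. Rubinfeld. Sampling multiple edges efficiently. \emph{APPROX/RANDOM}, 2021.
\bibitem{ERS} T. Eden, D. Ron and C. Seshadhri. Sublinear time estimation of degree distribution moments: the arboricity connection. \emph{SIAM J. Discrete Math.} 33, 2019.
\bibitem{ERSc} T. Eden, D. Ron and C. Seshadhri. On approximating the number of $k$-cliques in sublinear time. \emph{SIAM J. Comput.} 49, 2020.
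\bibitem{ER} T. Eden and W. Rosenbaum. Lower bounds for approximating graph parameters via communication complexity. \emph{APPROX/RANDOM}, 2018.
\bibitem{FGP} H. Fichtenberger, M. Gao and P. Peng. Sampling arbitrary subgraphs exactly uniformly in sublinear time. \emph{ICALP}, 2020.
\bibitem{GR} O. Goldreich and D. Ron. Approximating average parameters of graphs. \emph{Random Structures Algorithms} 32, 2008.
\bibitem{GRS} M. Gonen, D. Ron and Y. Shavitt. Counting stars and other small subgraphs in sublinear-time. \emph{SIAM J. Discrete Math.} 25, 2011.
\bibitem{Huber} M. Huber. Nearly optimal Bernoulli factories for linear functions. \emph{Combin. Probab. Comput.} 25, 2016. arXiv:1308.1562.
\bibitem{LDL} A. Lee, A. Doucet and K. {\L}atuszy\'nski. Perfect simulation using atomic regeneration with application to Sequential Monte Carlo. arXiv:1407.5770, 2014.
\bibitem{NP} \c{S}. Nacu and Y. Peres. Fast simulation of new coins from old. \emph{Ann. Appl. Probab.} 15, 2005.
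\bibitem{Nisan} N. Nisan. CREW PRAMs and decision trees. \emph{SIAM J. Comput.} 20, 1991.
\bibitem{Rubin} D. B. Rubin. Using the SIR algorithm to simulate posterior distributions. \emph{Bayesian Statistics 3}, 1988.
\bibitem{Vose} M. D. Vose. A linear algorithm for generating random numbers with a given distribution. \emph{IEEE Trans. Software Eng.} 17, 1991.
\bibitem{WT} R. Wang and Y. Tao. Join sampling under acyclic degree constraints and (cyclic) subgraph sampling. \emph{ICDT}, 2024.
\end{thebibliography}

\appendix
\section{Related Work}\label{sec:rel}

Sublinear motif counting was first studied without edge samples. In that model there are algorithms for edges~\cite{GR}, stars~\cite{GRS,ERS}, triangles~\cite{ELRS} and cliques~\cite{ERSc}. Eden and Rosenbaum~\cite{ER} gave a common framework for the corresponding lower bounds. More recently, Eden, Levi, Ron and Rubinfeld~\cite{ELRR} handled all Hamiltonian motifs, with complexity $\tilde O(n/h^{1/\nu}+m^{\nu/2}/h)$.

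Aliakbarpour et al.~\cite{ABGPRY} introduced edge samples for counting stars. For a single star, our average weight $W_i$ is essentially their estimator. In this special case Theorem~\ref{thm:ub} gives an exact star sampler with the complexity of the one in~\cite{BER}, without the estimate of $s_p$ that the latter requires.

Wang and Tao~\cite{WT} refined the bound $m^{\rho(H)}/h$ using the maximum degree of $G$. Their sampler relies on a data structure built in linear time, so their setting differs from ours.

\end{document}
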